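\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newenvironment{mainproof}[1]
  {\begin{proof}[\textbf{Proof of Theorem~\ref{#1}}]}{\end{proof}}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\So}{\mathbb S}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\D}{\mathcal D}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\U}{\mathcal U}
\newcommand{\W}{\mathcal W}
\newcommand{\rr}{\mathfrak r}
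\newcommand{\uu}{\mathfrak u}
\newcommand{\dd}{\mathfrak d}
\newcommand{\ii}{\mathfrak i}
\newcommand{\cc}{\mathfrak c}
\newcommand{\kN}{\kappa_{\N}}
\newcommand{\kc}{\kappa_{\mathrm{cl}}}
\newcommand{\rs}{\mathbin{\upharpoonright}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\CH}{\mathsf{CH}}

\title{$C^*$-embedded sets in powers of the Sorgenfrey line\\ and of the real line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every $C^*$-embedded subset of a finite or countable power of
the Sorgenfrey line is $C$-embedded, which solves a problem of Ohta. We then
take up the question of Dow, Hart, van Mill and Vermeer about the least
$\kappa$ for which $\R^\kappa$ contains a closed copy of $\N$ that is
$C^*$-embedded but not $C$-embedded. We characterize this cardinal as a
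variant of the reaping number $\rr$. It is at most $\ii$ when
$\ii<\aleph_\omega$, and it equals $\omega_1$ when $\uu=\dd=\omega_1$. The
corresponding cardinal for arbitrary closed sets lies between $\rr$ and
$\uu$. We also force a model of $\rr=\dd=\omega_1$ in which every
$C^*$-embedded subset of $\R^{\omega_1}$ is $C$-embedded. Neither cardinal is
provably equal to any of $\rr$, $\dd$, $\uu$, $\ii$ or $\cc$.
\end{abstract}

\section{Introduction}

By the Tietze--Urysohn theorem, a continuous real function on a closed subset
of a normal space extends to the whole space. Without normality, bounded and
unbounded functions may behave differently, and a basic question about a given
non-normal space is whether they do. Background can be found in \cite{GJ}, and
\cite{OY} collects problems of this kind.

\begin{definition}
A subspace $Y$ of a space $X$ is \emph{$C$-embedded} if every continuous
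$\varphi:Y\to\R$ extends continuously over $X$. It is \emph{$C^*$-embedded} if
this holds for every bounded continuous $\varphi$.
\end{definition}

We consider the two most familiar kinds of non-normal products: powers of the
Sorgenfrey line $\So$, and uncountable powers of $\R$ or $\N$.

In 2000, Ohta \cite{Ohta} proved that closed $C^*$-embedded subsets of the
Niemytzki plane are $C$-embedded, and asked whether the same is true of the
Sorgenfrey plane $\So^2$. Karlova \cite{Karlova} confirmed this for subsets of
the antidiagonal, and showed that every $C^*$-embedded subset of $\So^2$ is
hereditarily Baire in the Euclidean topology. Our first result answers Ohta's
question in full.

\begin{theorem}\label{thm:sorgenfrey}
For $1\leq d\leq\omega$, every $C^*$-embedded subset of $\So^d$ is
$C$-embedded.
\end{theorem}

Large powers behave differently. E.~Pol and R.~Pol \cite{PolPol} found a closed
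copy of $\N$ in $\N^\cc$, and hence in $\R^\cc$ and $\So^\cc$, that is
$C^*$-embedded but not $C$-embedded. Thus the following cardinals exist and
satisfy $\omega_1\leq\kc\leq\kN\leq\cc$.

\begin{definition}
Let $\kc$ be the least $\kappa$ such that some closed subset of $\R^\kappa$ is
$C^*$-embedded but not $C$-embedded. Let $\kN$ be the least $\kappa$ for which
this subset can be taken homeomorphic to $\N$.
\end{definition}

Dow, Hart, van Mill and Vermeer asked for the value of $\kN$
\cite[Question~1]{DHMV1}. They returned to the question in \cite{DHMV2}, where
they gave models of $\kN=\omega_1<\cc$. In the other direction, a theorem of
Hirata and Yajima \cite[Theorem~3.1]{HY} implies that if $\rr>\omega_1$, then
all $C^*$-embedded subsets of $\R^{\omega_1}$ are $C$-embedded. We know of no
earlier $\ZFC$ upper bound for either cardinal other than $\cc$. (The cardinal
characteristics used here are recalled in Section~\ref{sec:prelim}.)

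We describe $\kN$ by means of the following notion. For
$\G\subseteq\omega^\omega$, call an infinite $A\subseteq\omega$
\emph{$\G$-stable} if each $f\in\G$ is constant on a cofinite subset of $A$.

\begin{definition}\label{def:system}
A family $\F\subseteq\omega^\omega$ is a \emph{free reaping system} if:
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} for every countable $\G\subseteq\F$ there is a $\G$-stable set;
\item\label{R2} for every $S\subseteq\omega$ there is a countable
$\G\subseteq\F$ such that $S$ splits no $\G$-stable set;
\item\label{R3} no free ultrafilter on $\omega$ contains a fibre of every
$f\in\F$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:kN}
The cardinal $\kN$ is the least size of a free reaping system, and
$\rr\leq\kN\leq\cof([\ii]^\omega)$. In particular, $\kN\leq\ii$ if
$\ii<\aleph_\omega$.
\end{theorem}

For arbitrary closed sets, one ultrafilter with a small base is enough. The
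next theorem computes $\kc$ in every model of $\rr=\uu$.

\begin{theorem}\label{thm:kc}
$\rr\leq\kc\leq\uu$.
\end{theorem}

The lower bounds in these two theorems are in essence those of Hirata and
Yajima. The example behind Theorem~\ref{thm:kc} is uncountable, but a small
dominating family lets us imitate it on a countable set.

\begin{theorem}\label{thm:ud}
If $\uu=\dd=\omega_1$, then $\kN=\omega_1$.
\end{theorem}

These results suggest that both cardinals might equal $\rr$, so that the
hypothesis of Hirata and Yajima would be necessary as well as sufficient. This
is not the case.

\begin{theorem}\label{thm:model}
It is relatively consistent with $\ZFC$ that $\rr=\dd=\omega_1$,
$\cc=\omega_2$, and every $C^*$-embedded subset of $\R^{\omega_1}$ is
$C$-embedded.
\end{theorem}

We also obtain models of $\kN<\uu$ and of $\kN<\dd$. Hence neither $\kN$ nor
$\kc$ is provably equal to any of $\rr,\dd,\uu,\ii,\cc$. All our examples lie
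in powers of $\N$, so Theorems~\ref{thm:kN}--\ref{thm:model} hold with $\N$ in
place of $\R$. We do not know whether $\ZFC$ proves $\kN\leq\uu$, or whether
$\kN\leq\ii$ holds with no restriction on $\ii$.

\medskip
Here is a guide to the sections.
\begin{itemize}[leftmargin=\parindent]
\item Section~\ref{sec:prelim} fixes notation and gives an extension criterion
for subsets of $\R^\kappa$.
\item Section~\ref{sec:sorgenfrey} proves Theorem~\ref{thm:sorgenfrey} by a
Baire category argument.
\item Section~\ref{sec:systems} relates $\kN$ to free reaping systems and
proves Theorem~\ref{thm:kN}.
\item Section~\ref{sec:closed} builds the closed set needed for
Theorem~\ref{thm:kc}.
\item Section~\ref{sec:omega1} proves Theorem~\ref{thm:ud} and shows that
$\kN=\omega_1$ in the Miller model.
\item Section~\ref{sec:model} proves Theorem~\ref{thm:model} and collects the
independence results.
\end{itemize}

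\section{Preliminaries}\label{sec:prelim}

We identify $\N$ with $\omega$ and write $A\subseteq^*B$ if $A\setminus B$ is
finite. A set $S$ \emph{splits} $A$ if $A\cap S$ and $A\setminus S$ are both
infinite. The cardinals $\rr$, $\uu$, $\dd$ and $\ii$ are the least sizes of,
respectively, a family of infinite subsets of $\omega$ that are not all split
by one set, a base of a free ultrafilter on $\omega$, a cofinal subset of
$\omega^\omega$ in the pointwise order, and a maximal independent family on
$\omega$. We have $\omega_1\leq\rr\leq\uu$ and $\rr,\dd\leq\ii$; see
\cite{Blass}. The cofinality of the meager ideal satisfies
$\cof(\mathcal M)\leq\ii$ \cite{BHH}. Finally, $\cof([\kappa]^\omega)$ is the
cofinality, under inclusion, of the family of countably infinite subsets of
$\kappa$. It equals $\kappa$ for $\omega_1\leq\kappa<\aleph_\omega$.

Only the fibres of the functions matter in Definition~\ref{def:system}. We may
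therefore use functions from any fixed countably infinite set into any
countable sets. The following lemma is proved by the usual diagonal argument.

\begin{lemma}\label{lem:stable}
If $\G$ is countable and each $f\in\G$ takes finitely many values on an
infinite set $A$, then $A$ has a $\G$-stable subset.
\end{lemma}

Every continuous real function on $\R^\kappa$ or $\N^\kappa$ factors
continuously through a countable subproduct \cite[2.7.12]{Engelking}. By
Tietze's theorem, the closed set $\N^\kappa$ is therefore $C$-embedded in
$\R^\kappa$. So for subsets of $\N^\kappa$ it does not matter in which of the
two spaces we speak of $C$- or $C^*$-embedding.

\begin{definition}
Let $Y\subseteq\R^\kappa$ and $\varphi:Y\to\R$. A countable set
$I\subseteq\kappa$ \emph{controls} $\varphi$ if $(\varphi(y_k))_k$ converges
whenever $(y_k)_k$ is a sequence in $Y$ such that $(y_k\rs I)_k$ converges in
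$\R^I$.
\end{definition}

\begin{lemma}\label{lem:control}
The function $\varphi$ extends continuously over $\R^\kappa$ if and only if
some countable set controls it.
\end{lemma}

\begin{proof}
If an extension factors through $\R^I$, then $I$ controls $\varphi$.
Conversely, let $I$ control $\varphi$, and let $P$ be the closure of
$\{y\rs I:y\in Y\}$ in the metrizable space $\R^I$. For $x\in P$ put
$\psi(x)=\lim\varphi(y_k)$, where $y_k\in Y$ and $y_k\rs I\to x$. Interleaving
two such sequences shows that $\psi$ is well defined, and
$\psi(y\rs I)=\varphi(y)$ for $y\in Y$. If $x_k\to x$ in $P$, choose $y_k\in Y$
with $y_k\rs I$ within $2^{-k}$ of $x_k$ and $\varphi(y_k)$ within $2^{-k}$ of
$\psi(x_k)$. This shows that $\psi(x_k)\to\psi(x)$. Now extend $\psi$ over
$\R^I$ and compose with the projection.
\end{proof}

We fix an Aronszajn tree $T$ of the kind constructed in
\cite[Theorem~II.5.9]{Kunen}. Its elements are injections from countable
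ordinals into $\omega$, it is closed under restriction to smaller ordinals, and
each level $T_\delta=\{t\in T:\dom t=\delta\}$ is countable and nonempty. Write
$T_\delta=\{t^\delta_j:j\in\omega\}$, with repetitions allowed.

Let $L=\omega_1\cup\{\infty\}$. For $t\in T$ define $z_t\in L^\omega$ by
$z_t(i)=t^{-1}(i)$ if $i$ is in the range of $t$, and $z_t(i)=\infty$
otherwise. The map $t\mapsto z_t$ is injective. For $y\in L^{<\omega}$, let
$|y|$ be its length, and let $q_\delta(y)$ result from replacing each ordinal
entry $\geq\delta$ of $y$ by $\infty$. Then $q_\gamma\circ q_\delta=q_\gamma$
for $\gamma\leq\delta$, and
\begin{equation}\label{eq:coherence}
 q_\delta(z_t\rs n)=z_{t\rs\delta}\rs n\qquad(\delta\leq\dom t,\ n\in\omega).
\end{equation}

\section{Countable powers of the Sorgenfrey line}\label{sec:sorgenfrey}

The line $\So$ is homeomorphic to its subspace $[0,1)$. We therefore work in
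$X=[0,1)^\omega$, with the product Sorgenfrey topology $\sigma$ and the coarser
Euclidean product topology $\tau$, which is Polish. The idea is to show that a
failure of $C$-embedding is witnessed by countably many sets, and then to find
one bounded function that oscillates on all of them.

A \emph{box of order $n\geq1$} is a nonempty set
$\{x\in X:x_i\in J_i\text{ for }i<n\}$, where each $J_i$ is an open interval of
length less than $1/n$ with rational endpoints. The boxes form a countable base
for $\tau$, and a box contained in a box of order $n$ has order at least $n$.

Let $F\subseteq X$ be nonempty and $\tau$-closed. For a box $O$ of order $n$
that meets $F$, let $P$ be the closure in $\R^n$ of $\{x\rs n:x\in F\cap O\}$,
and put
\[
 V(O)=\{y\in O:\text{there is }p\in P\text{ with }p_i\leq y_i
 \text{ for all }i<n\}.
\]
This set is $\sigma$-open and contains $F\cap O$. It is relatively
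$\tau$-closed in $O$, because $P$ is compact. Hence $V(O)$ is $\sigma$-clopen
in $O$. If $O'\subseteq O$ is another box meeting $F$, then
$V(O')\subseteq V(O)$.

\begin{lemma}\label{lem:oscillation}
Let $f:X\to\R$ be $\sigma$-continuous and let $\varepsilon>0$. Every box $O$
meeting $F$ contains a box $O'$ meeting $F$ with
$\diam f[V(O')]\leq4\varepsilon$.
\end{lemma}

\begin{proof}
For $m\geq1$ put
\begin{align*}
 N(x,m)&=\{y\in X:x_i\leq y_i<x_i+1/m\text{ for }i<m\},\\
 F_m&=\{x\in F:|f(y)-f(x)|\leq\varepsilon\text{ for all }y\in N(x,m)\}.
\end{align*}
The sets $F_m$ increase to $F$. By the Baire category theorem, some $F_m$ is
$\tau$-dense in a nonempty relatively open subset of $F\cap O$. So there is a
box $O'\subseteq O$ of some order $n\geq m$ that meets $F$ and is such that
$D=F_n\cap O'$ is $\tau$-dense in $F\cap O'$.

If $x,x'\in D$, their coordinatewise maximum lies in $N(x,n)\cap N(x',n)$, so
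$|f(x)-f(x')|\leq2\varepsilon$. Thus $f$ maps $G=\bigcup_{x\in D}N(x,n)$ to a
set of diameter at most $4\varepsilon$. It remains to see that $V(O')$ lies in
the $\sigma$-closure of $G$.

Let $y\in V(O')$. Then $y$ is a $\sigma$-limit of points $y'\in O'$ with
$y'_i>y_i$ for all $i<n$. For such a point $y'$, the definition of $V(O')$ and
the density of $D$ give $x\in D$ with $x_i<y'_i$ for all $i<n$. Since $x$ and
$y'$ lie in the same box of order $n$, we have $y'\in N(x,n)$.
\end{proof}

\begin{mainproof}{thm:sorgenfrey}
A finite power of $\So$ is a retract of $\So^\omega$, and so is $C$-embedded in
it. It therefore suffices to treat $(X,\sigma)$.

Let $Y\subseteq X$ be $C^*$-embedded. By \cite[1.18]{GJ}, $Y$ is $C$-embedded
provided that it is completely separated from every zero-set disjoint from it.
Let $Z=g^{-1}(0)$ be disjoint from $Y$, where $g:X\to[0,1]$ is
$\sigma$-continuous.

Call a $\tau$-open set \emph{good} if it carries a $\sigma$-continuous function
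into $[0,1]$ that is $1$ at its points in $Y$ and $0$ at its points in $Z$. Let
$W$ be the union of all good sets. A locally finite partition of unity on the
metrizable space $(W,\tau)$, subordinate to the good sets, shows that $W$ is
good. Let $h$ witness this. We must prove that $W=X$, so suppose that
$F=X\setminus W$ is nonempty.

Let $O$ be a box meeting $F$. Then $V(O)$ meets both $Y$ and $Z$. Otherwise the
function equal to $h$ on $O\setminus V(O)\subseteq W$, and to a suitable
constant on $V(O)$, would show that $O$ is good. Apply this observation to the
boxes $O'\subseteq O$ that Lemma~\ref{lem:oscillation} gives for $g$. It
follows that $g$ takes arbitrarily small values on $Y\cap V(O)$. These values
are positive, since $Y\cap Z=\emptyset$.

List the boxes meeting $F$ as $(O_j)_{j\in\omega}$. Choose
$y_{2j},y_{2j+1}\in Y\cap V(O_j)$ so that $(g(y_k))_k$ strictly decreases to
$0$. Take a continuous $\theta:(0,1]\to[0,1]$ with $\theta(g(y_k))=0$ for even
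$k$ and $\theta(g(y_k))=1$ for odd $k$. The bounded function $\theta\circ g$ on
$Y$ has a $\sigma$-continuous extension $f$ over $X$. Then
$\diam f[V(O_j)]\geq1$ for every $j$, contrary to
Lemma~\ref{lem:oscillation}.
\end{mainproof}

\section{The least size of a free reaping system}\label{sec:systems}

We first translate the definition of $\kN$ into combinatorics, and then prove
the two bounds of Theorem~\ref{thm:kN}.

\begin{proposition}\label{prop:translation}
The least size of a free reaping system is $\kN$.
\end{proposition}

\begin{proof}
Let $\F$ be a free reaping system. By \ref{R1} and \ref{R3}, it is uncountable.
Adding the characteristic functions $\chi_{\{n\}}$ preserves
\ref{R1}--\ref{R3}, so assume that they belong to $\F$. The points
$x_n=(f(n))_{f\in\F}$ of $\N^\F$ are then distinct and form a discrete subspace
$D$. An accumulation point of $D$ would be the limit of $(x_n)_n$ along a free
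ultrafilter, contrary to \ref{R3}. So $D$ is closed. By \ref{R1}, no countable
set controls the function $x_n\mapsto n$, so $D$ is not $C$-embedded.

Let $\varphi:D\to\R$ be bounded. Take a countable $\G\subseteq\F$ that contains
every $\chi_{\{n\}}$ and witnesses \ref{R2} for all the sets
$\{n:\varphi(x_n)<q\}$ with $q$ rational. Suppose that $(x_{n_k}\rs\G)_k$
converges. Either $n_k$ is eventually constant, or $n_k\to\infty$ and
$\{n_k:k\in\omega\}$ is $\G$-stable. In both cases, for each rational $q$, the
truth value of $\varphi(x_{n_k})<q$ is eventually constant. Hence $\G$ controls
$\varphi$. Thus $D$ is $C^*$-embedded and $\kN\leq|\F|$.

Conversely, let $D=\{x_n:n\in\omega\}\subseteq\R^\kappa$, listed without
repetitions, be closed, discrete, $C^*$-embedded and not $C$-embedded. Put
$f_{\alpha,j}(n)=\lfloor2^jx_n(\alpha)\rfloor$ and
$\F_I=\{f_{\alpha,j}:\alpha\in I,\ j\in\omega\}$ for $I\subseteq\kappa$. We
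check that $\F_\kappa$ is a free reaping system.

Let $I$ be countable and so large that the points $x_n\rs I$ are distinct. Some
function on $D$ is not controlled by $I$, so $(x_n\rs I)_n$ converges along an
infinite set $A$. Each member of $\F_I$ takes finitely many values on $A$, and
Lemma~\ref{lem:stable} gives \ref{R1}. The sequence $(x_n\rs I)_n$ converges
along every $\F_I$-stable set. So if $I$ controls $x_n\mapsto\chi_S(n)$, then
$\F_I$ witnesses \ref{R2} for $S$. Finally, $(x_n)_n$ would converge along any
ultrafilter violating \ref{R3}, which is impossible for a closed discrete set.
\end{proof}

Part (a) of the next lemma is the lower bound that we attributed to \cite{HY}.
We give the proof because part (b) is needed in Section~\ref{sec:model}.

\begin{lemma}\label{lem:lower}
Let $\kappa$ be infinite, and let $Y\subseteq\R^\kappa$ be $C^*$-embedded but
not $C$-embedded. Then:
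\begin{enumerate}[label=(\alph*)]
\item $\rr\leq\kappa$;
\item there are infinite sets $A_I\subseteq\omega$, indexed by the countable
$I\subseteq\kappa$, such that for each $S\subseteq\omega$ there is a countable
$I_S$ for which $S$ splits no $A_I$ with $I\supseteq I_S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varphi:Y\to\R$ be continuous with no continuous extension, and let $I_0$
control $\arctan\circ\,\varphi$. Given a countable $I$, there is a sequence
$(y^I_k)_k$ in $Y$ that converges on $I\cup I_0$ while $(\varphi(y^I_k))_k$
diverges. The choice of $I_0$ forces $|\varphi(y_k^I)|\to\infty$. Write
$n(y)=\lfloor|\varphi(y)|\rfloor$. Passing to a subsequence, assume that the
numbers $n(y^I_k)$ strictly increase and have a common parity $e_I$. Let $A_I$
be the set of these numbers.

Fix $S\subseteq\omega$. For $e<2$, take a continuous
$\theta_e:[0,\infty)\to[0,1]$ that equals $\chi_S(n)$ on $[n,n+1]$ for every
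$n$ of parity $e$. Extend $\theta_e\circ|\varphi|$ to a continuous $f_e$ on
$\R^\kappa$, and let both $f_0$ and $f_1$ factor through $\R^{I_S}$. If
$I\supseteq I_S$, then $\chi_S(n(y^I_k))=f_{e_I}(y^I_k)$ converges. This
proves (b).

For (a), consider the sets
\[
 R(B,e)=\{n(y):y\in Y\cap B\text{ and }n(y)\text{ has parity }e\},
\]
where $B$ is a basic open subset of $\R^\kappa$ given by finitely many rational
intervals. There are at most $\kappa$ of them. With $S$ as above and $I=I_S$,
choose $B$ containing all but finitely many $y_k^I$ and with
$\diam f_{e_I}[B]<1$. Then $R(B,e_I)$ is infinite and $\chi_S$ is constant on
it.
\end{proof}

For the upper bound we use an independent family $\{X_\alpha:\alpha<\ii\}$. If
$h$ is a finite partial function from $\ii$ to $2$, write
\[
 X^h=\{n:\chi_{X_\alpha}(n)=h(\alpha)\text{ for all }\alpha\in\dom h\}.
\]
Independence means that every $X^h$ is infinite. The following observation goes
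back to Goldstern and Shelah \cite{GS}.

\begin{lemma}\label{lem:dense}
There is an independent family $\{X_\alpha:\alpha<\ii\}$ such that for all
$S\subseteq\omega$ and all $h$ there is $h'\supseteq h$ for which $S$ does not
split $X^{h'}$.
\end{lemma}

\begin{proof}
Start with a maximal independent family of size $\ii$. Call $h$ \emph{bad} if
some set $S_h$ splits $X^{h'}$ for all $h'\supseteq h$. If the bad functions
were dense, we could take a maximal antichain $\mathcal A$ of them. The set
$\bigcup_{h\in\mathcal A}(S_h\cap X^h)$ would then split every $X^{h'}$,
contradicting maximality. So some $h_0$ has no bad extension. Discard the
indices in $\dom h_0$ and restrict the family to $X^{h_0}$.
\end{proof}

\begin{mainproof}{thm:kN}
By Proposition~\ref{prop:translation} and Lemma~\ref{lem:lower}, it remains to
find a free reaping system of size at most $\cof([\ii]^\omega)$. Take the family
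of Lemma~\ref{lem:dense} and define $x_n\in2^\ii$ by
$x_n(\alpha)=\chi_{X_\alpha}(n)$. Let $\mathcal C$ be a cofinal subset of
$[\ii]^\omega$ of least size. For $I\in\mathcal C$, fix a family $\mathcal Z_I$
of $\cof(\mathcal M)$ closed nowhere dense subsets of $2^I$ such that each
meager subset of $2^I$ is covered by countably many of them.

For $Z\in\mathcal Z_I$ write $2^I\setminus Z=\bigcup_jC^Z_j$ with each $C^Z_j$
clopen. Let $f_Z(n)$ be the least $j$ with $x_n\rs I\in C^Z_j$, and let
$f_Z(n)=n$ if there is none. Thus
\begin{equation}\label{eq:fibre}
 f_Z^{-1}(j)\subseteq\{j\}\cup\{n:x_n\rs I\in C^Z_j\}.
\end{equation}
Let $\F$ consist of all the functions $\chi_{X_\alpha}$ and $f_Z$. Since
$\cof(\mathcal M)\leq\ii$, it has the required size.

For \ref{R1}, let $\G\subseteq\F$ be countable, and let $J\in[\ii]^\omega$
contain all the coordinates involved in $\G$. By the Baire category theorem
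there is $x\in2^J$ with $x\rs I\notin Z$ whenever $f_Z\in\G$ and
$Z\in\mathcal Z_I$. By independence, $(x_n\rs J)_n$ converges to $x$ along some
infinite set. This set is $\G$-stable, because the sets $C_j^Z$ are clopen.

For \ref{R2}, given $S$, choose a maximal antichain $\mathcal A$ of functions
$h$ such that $S$ does not split $X^h$. It is countable, so some
$I\in\mathcal C$ contains all their domains. The points of $2^I$ that extend no
member of $\mathcal A$ form a nowhere dense set. Cover it by sets
$Z_k\in\mathcal Z_I$, $k\in\omega$, and put
$\G=\{\chi_{X_\alpha}:\alpha\in I\}\cup\{f_{Z_k}:k\in\omega\}$. Along a
$\G$-stable set $A$, the sequence $(x_n\rs I)_n$ converges to some $x$. By
\eqref{eq:fibre}, $x$ lies in no $Z_k$. So $x$ extends some $h\in\mathcal A$.
Then $A\subseteq^*X^h$, and $S$ does not split $A$.

For \ref{R3}, let $\W$ be a free ultrafilter and fix $I\in\mathcal C$. The
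$\W$-limit of $(x_n\rs I)_n$ belongs to some $Z\in\mathcal Z_I$. By
\eqref{eq:fibre}, no fibre of $f_Z$ is in $\W$.
\end{mainproof}

\section{A closed subset of \texorpdfstring{$\N^{\uu}$}{N\^{}u} that is
\texorpdfstring{$C^*$}{C*}-embedded but not
\texorpdfstring{$C$}{C}-embedded}\label{sec:closed}

The example is a copy of $L^{<\omega}$ on which every continuous function
treats all large ordinals as $\infty$. A similar eventual constancy is used in
the planks of \cite{DHMV1}, and Aronszajn trees are used to obtain closed sets
in \cite{DHMV2}. Here the tree leaves only countably many ways for the length
to tend to infinity, and one ultrafilter takes care of all of them.

Let $\U$ be a free ultrafilter on $\omega$ with a base $\mathcal B$ of size
$\uu$. Put $Y=L^{<\omega}$. For $n\in\omega$, $\delta<\omega_1$ and
$B\in\mathcal B$, define functions on $Y$ as follows:
\begin{itemize}
\item $f_{n,\delta}(y)=q_\delta(y)$ if $|y|=n$, and $f_{n,\delta}(y)=*$
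otherwise, where $*$ is a new symbol;
\item $g_\delta(y)$ is the least $j$ such that $q_\delta(y)$ is an initial
segment of $z_{t^\delta_j}$, and $g_\delta(y)=|y|$ if there is none;
\item $u_B(y)=0$ if $|y|\in B$, and $u_B(y)=|y|$ otherwise.
\end{itemize}
Let $\F$ be the family of these functions, so $|\F|\leq\uu$. Their ranges are
countable and we regard them as subsets of $\N$. The functions $f_{n,\delta}$
separate points, so we may identify $Y$ with its image in $\N^\F$. Note that
each $f\in\F$ satisfies $f=f\circ q_\delta$ for all sufficiently large
$\delta$.

\begin{lemma}\label{lem:closed}
The set $Y$ is closed in $\N^\F$.
\end{lemma}

\begin{proof}
Let $x$ be in the closure of $Y$. Take an ultrafilter $\W$ on $Y$ that contains
$f^{-1}(x(f))$ for every $f\in\F$.

Suppose first that $L^n\in\W$ for some $n$. Then each $q_\delta$ has a constant
value $y_\delta\in L^n$ on a member of $\W$, and $q_\gamma(y_\delta)=y_\gamma$
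for $\gamma<\delta$. Each entry of $y_\delta$ changes at most once as $\delta$
grows, so $y_\delta$ is eventually equal to some $y$. For $f\in\F$ and large
$\delta$, the equality $f=f\circ q_\delta$ gives $x(f)=f(y)$. Thus $x=y\in Y$.

Otherwise $\W$ contains $\{y:|y|>n\}$ for every $n$. Since $\W$ contains a fibre
of $g_\delta$, there is $t_\delta\in T_\delta$ with
$\{y:q_\delta(y)\subseteq z_{t_\delta}\}\in\W$. Let $\gamma<\delta$. By
\eqref{eq:coherence}, there are arbitrarily long $y$ for which $q_\gamma(y)$ is
an initial segment of both $z_{t_\gamma}$ and $z_{t_\delta\rs\gamma}$. Hence
$t_\gamma=t_\delta\rs\gamma$. Then $\bigcup_\delta t_\delta$ injects $\omega_1$
into $\omega$, so this case cannot occur.
\end{proof}

\begin{lemma}\label{lem:cstar}
The set $Y$ is $C^*$-embedded in $\N^\F$.
\end{lemma}

\begin{proof}
Let $\varphi:Y\to\R$ be bounded and continuous. Every neighborhood of a point
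$y$ contains $\{y':q_\gamma(y')=q_\gamma(y)\}$ for all large $\gamma$. So there
is $\gamma(y)<\omega_1$ such that $\varphi$ is constant on this set for
$\gamma=\gamma(y)$. Choose $\delta<\omega_1$ with $\gamma(y)\leq\delta$ for all
$y\in(\delta\cup\{\infty\})^{<\omega}$. For any $y'\in Y$, the point
$y=q_\delta(y')$ satisfies $q_{\gamma(y)}(y')=q_{\gamma(y)}(y)$. Therefore
$\varphi=\varphi\circ q_\delta$.

For $t\in T_\delta$, let $r_t$ be the $\U$-limit of $(\varphi(z_t\rs n))_n$.
Choose $B(t,m)\in\mathcal B$ such that $|\varphi(z_t\rs n)-r_t|<2^{-m}$ for
$n\in B(t,m)$. We show that $\varphi$ is controlled by the countable set
\[
 \G=\{g_\delta\}\cup\{f_{n,\delta}:n\in\omega\}\cup
 \{u_{B(t,m)}:t\in T_\delta,\ m\in\omega\}.
\]

Let each member of $\G$ be eventually constant on a sequence $(y_k)_k$. If the
eventual value of some $f_{n,\delta}$ is not $*$, then $q_\delta(y_k)$ is
eventually constant, and so is $\varphi(y_k)$. Otherwise $|y_k|\to\infty$. The
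function $g_\delta$ then provides $t\in T_\delta$ with
$q_\delta(y_k)=z_t\rs|y_k|$ for all large $k$. For each $m$, the function
$u_{B(t,m)}$ shows that $|y_k|\in B(t,m)$ for all large $k$. Hence
$\varphi(y_k)\to r_t$.
\end{proof}

\begin{mainproof}{thm:kc}
The lower bound is Lemma~\ref{lem:lower}(a). For the upper bound, it remains to
show that $Y$ is not $C$-embedded. The function $y\mapsto|y|$ is continuous on
$Y$, because $f_{n,0}$ shows that $L^n$ is clopen.

Let $\G\subseteq\F$ be countable. Choose $\delta$ above all ordinal indices
occurring in $\G$, a node $t\in T_\delta$, and an infinite $P$ with
$P\subseteq^*B$ whenever $u_B\in\G$. Consider the sequence $(z_t\rs n)_{n\in P}$.
On it, each $f_{m,\gamma}$ is eventually $*$, and each $u_B\in\G$ is eventually
$0$. By \eqref{eq:coherence}, each $g_\gamma\in\G$ is eventually equal to the
least $j$ with $t^\gamma_j=t\rs\gamma$. The lengths tend to infinity, so $\G$
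does not control $y\mapsto|y|$.
\end{mainproof}

\section{Closed copies of \texorpdfstring{$\N$}{N} in
\texorpdfstring{$\R^{\omega_1}$}{R\^{}omega1}}\label{sec:omega1}

To obtain a countable example, we replace each point of $L$ by an ultrafilter
on $\omega$, and each point of $L^n$ by the corresponding Fubini product. A
dominating family supplies enough members of these products.

Assume $\uu=\dd=\omega_1$ until the end of the proof of Theorem~\ref{thm:ud}.
Let $\{B_\alpha:\alpha<\omega_1\}$ be a base of a free ultrafilter $\U$.
Recursively choose infinite sets $P_\gamma\notin\U$, for $\gamma<\omega_1$, such
that $P_\gamma\subseteq^*B_\alpha\setminus P_\alpha$ for all $\alpha<\gamma$. Let
$p_\gamma$ be the increasing enumeration of $P_\gamma$, and let $p_\infty$ be
the identity on $\omega$. For $\gamma\in L$ put
$\U_\gamma=\{X:p_\gamma^{-1}[X]\in\U\}$.

For $0<\delta<\omega_1$, enumerate $\{B_\alpha:\alpha<\delta\}$ in a sequence
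indexed by $\omega$. Let $C^\delta_k$ be the intersection of its first $k$ terms
with $\omega\setminus k$. The sets $C^\delta_k$ decrease with $k$, and
\begin{equation}\label{eq:tail}
 C^\delta_k\in\U_\gamma\qquad\text{if }\gamma=\infty\text{ or }
 \delta\leq\gamma<\omega_1.
\end{equation}

Put $N=\omega^{<\omega}$ and fix a bijection $\nu:N\to\omega$. Let
$\mathcal H_\delta$ be a family of $\omega_1$ functions
$T_\delta\times\omega\times N\to\omega$ that is cofinal in the pointwise order.
For $t\in T_\delta$ and $h\in\mathcal H_\delta$ let
\[
 H(t,h)=\bigl\{s\in N:s(i)\in p_{z_t(i)}\bigl[C^\delta_{h(t,|s|,s\rs i)}\bigr]
 \text{ for all }i<|s|\bigr\}.
\]
Let $\F$ consist of the following $\omega_1$ functions on $N$:
\begin{itemize}
\item $g_{\delta,h}(s)$ is the least $j$ with $s\in H(t^\delta_j,h)$, and
$g_{\delta,h}(s)=\nu(s)$ if there is none;
\item $u_\alpha(s)=0$ if $|s|\in B_\alpha$, and $u_\alpha(s)=\nu(s)$ otherwise.
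\end{itemize}
Each fibre of $g_{\delta,h}$ is almost contained in $H(t,h)$ for some
$t\in T_\delta$. Each fibre of $u_\alpha$ is almost contained in
$N_\alpha=\{s:|s|\in B_\alpha\}$.

\begin{mainproof}{thm:ud}
By Proposition~\ref{prop:translation}, it suffices to check that $\F$ is a free
reaping system.

\smallskip\noindent\emph{Property \ref{R1}.}
Let $\G\subseteq\F$ be countable, and take $t\in T$ whose domain exceeds all
ordinal indices occurring in $\G$. Consider the sets $N_\alpha$ with
$u_\alpha\in\G$ and the sets $H(t\rs\delta,h)$ with $g_{\delta,h}\in\G$. We
claim that any finitely many of them have infinite intersection.

Infinitely many $n$ belong to all the relevant $B_\alpha$. For such an $n$, we
build an element $s$ of length $n$ one entry at a time. At step $i$ let
$\gamma=z_t(i)$. If $\gamma$ is an ordinal below $\delta$, then
$H(t\rs\delta,h)$ requires $s(i)$ to lie in a set $p_\gamma[C^\delta_k]$.
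Otherwise it requires $s(i)$ to lie in a set $C^\delta_k$. In both cases the set
belongs to $\U_\gamma$, in the second case by \eqref{eq:tail}. So $s(i)$ can be
chosen, and the claim follows.

Take an infinite set almost contained in all these countably many sets. Each
member of $\G$ takes finitely many values on it, and Lemma~\ref{lem:stable}
applies.

\smallskip\noindent\emph{Property \ref{R2}.}
Let $S\subseteq N$. For $y\in L^n$ define $c_y:\omega^{\leq n}\to2$ by downward
recursion. If $|s|=n$, put $c_y(s)=\chi_S(s)$. If $|s|=i<n$, choose $c_y(s)$ and
$\alpha(y,s)<\omega_1$ so that
\[
 c_y\bigl(s^\frown p_{y(i)}(m)\bigr)=c_y(s)\qquad\text{for all }
 m\in B_{\alpha(y,s)}.
\]
Choose $0<\delta<\omega_1$ such that $\alpha(y,s)<\delta$ whenever
$y\in(\delta\cup\{\infty\})^{<\omega}$ and $|s|<|y|$. Then choose
$h\in\mathcal H_\delta$ so large that
\[
 C^\delta_{h(t,n,s)}\subseteq B_{\alpha(z_t\rs n,\,s)}
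 \qquad(t\in T_\delta,\ |s|<n).
\]
If $s\in H(t,h)$ has length $n$, then $c_{z_t\rs n}$ is constant on the initial
segments of $s$. In particular, $\chi_S(s)=c_{z_t\rs n}(\emptyset)$.

For each $t\in T_\delta$ choose $\alpha_t$ such that
$n\mapsto c_{z_t\rs n}(\emptyset)$ is constant on $B_{\alpha_t}$. Then $\chi_S$
is constant on $H(t,h)\cap N_{\alpha_t}$. Every set that is stable for
$\{g_{\delta,h}\}\cup\{u_{\alpha_t}:t\in T_\delta\}$ is almost contained in one
of these intersections, so $S$ does not split it.

\smallskip\noindent\emph{Property \ref{R3}.}
Suppose that a free ultrafilter $\W$ on $N$ contains a fibre of every member of
$\F$. It contains every $N_\alpha$, and hence $\{s:|s|>i\}$ for every $i$. For
all $\delta$ and $h$ it contains some $H(t,h)$ with $t\in T_\delta$. Taking
$h\geq k$ everywhere, we see that $\W$ contains the set of sequences whose
entries are all at least $k$.

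Given $\gamma<\omega_1$, take $t\in T_{\gamma+1}$ and $h$ with $H(t,h)\in\W$,
and put $i_\gamma=t(\gamma)$. Then
$\{s:|s|>i_\gamma\text{ and }s(i_\gamma)\in P_\gamma\}\in\W$. There are
$\gamma\neq\gamma'$ with $i_\gamma=i_{\gamma'}$. It follows that
$P_\gamma\cap P_{\gamma'}$ has arbitrarily large elements, a contradiction.
\end{mainproof}

The hypothesis $\dd=\omega_1$ is not necessary for the conclusion. To see this
we use the principle $\diamondsuit(\rr_\sigma)$ of Moore, Hru\v s\'ak and
D\v zamonja \cite{MHD}, which says the following. Let
$\Phi:2^{<\omega_1}\to\mathcal P(\omega)^\omega$ be Borel on each $2^\delta$.
Then there are infinite sets $R_\delta\subseteq\omega$ such that, for every
$x\in2^{\omega_1}$, there are stationarily many $\delta$ for which no term of
$\Phi(x\rs\delta)$ splits $R_\delta$.

In the Miller model, $\dd=\omega_2$ and some P-point has a base of size
$\omega_1$ \cite[Section~11.9]{Blass}. Given countably many sets, some member of
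this base is split by none of them. So $\diamondsuit(\rr_\sigma)$ holds in this
model, by \cite[Theorem~6.6]{MHD}.

\begin{proposition}\label{prop:diamond}
$\diamondsuit(\rr_\sigma)$ implies $\kN=\omega_1$. In particular, $\kN<\dd$ in
the Miller model.
\end{proposition}

\begin{proof}
We build a tree of sets like the one used in \cite{DHMV2}. Suppose that infinite
sets $A_s\subseteq\omega$ are given for the nodes $s\in T$ below level $\delta$,
and that they are $\subseteq^*$-decreasing along $T$. A diagonalization gives
pairwise disjoint infinite sets $A'_t$, for $t\in T_\delta$, with
$A'_t\subseteq^*A_s$ whenever $s\subsetneq t$. If we use fixed enumerations and
always pick the least available number, these sets depend on the given ones in a
Borel way. Let $e_t$ be the increasing enumeration of $A'_t$.

Code pairs $(S,(A_s)_{s\in T})$ by elements of $2^{\omega_1}$ so that, for club
many $\delta$, the first $\delta$ bits code $S$ and the sets below level
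$\delta$. When these sets are as above, let $\Phi$ send the code to
$(e_{t^\delta_j}^{-1}[S])_{j\in\omega}$. Give $\Phi$ a fixed value elsewhere.
Take the sets $R_\delta$ for $\Phi$, and recursively put $A_t=e_t[R_\delta]$ for
$t\in T_\delta$. For every $S$ there is then a $\delta$ such that $S$ splits no
$A_t$ with $t\in T_\delta$.

Let $g_\delta$ be a function whose fibres are the sets $A_t$, $t\in T_\delta$,
and the remaining singletons. Each $A_t$ is stable for
$\{g_\delta:\delta\leq\dom t\}$, which gives \ref{R1}. Each
$\{g_\delta\}$-stable set is almost contained in some $A_t$ with
$t\in T_\delta$, which gives \ref{R2}. An ultrafilter violating \ref{R3} would
determine an uncountable branch of $T$.
\end{proof}

\section{A model of \texorpdfstring{$\rr<\kc$}{r < kappa-cl}}\label{sec:model}

By Lemma~\ref{lem:lower}(b), applied to the sets $I=\delta<\omega_1$, every
$C^*$-embedded subset of $\R^{\omega_1}$ is $C$-embedded if the following holds:
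\begin{itemize}
\item[$(\ast)$] for every sequence $(A_\delta)_{\delta<\omega_1}$ of infinite
subsets of $\omega$, some set splits $A_\delta$ for uncountably many $\delta$.
\end{itemize}
We force $(\ast)$ together with $\rr=\dd=\omega_1$. Our posets are variants of
the one that Shelah \cite{Shelah} associated with a maximal ideal, and that
Cancino-Manr\'iquez \cite{Cancino} extended to ideals with ccc quotient. The
plan of keeping $\rr$ small by destroying few selective ultrafilters at each
step is due to Goldstern and Shelah \cite{GS}.

Ideals on $\omega$ are assumed to be proper and to contain the finite sets. A
free ultrafilter $\U$ is \emph{selective} if for all sets $C_m\in\U$,
$m\in\omega$, there is $B\in\U$ such that $m'\in C_m$ whenever $m<m'$ are in
$B$. Equivalently, $\U$ is both a P-point and a Q-point. Under $\CH$ there are
$2^{\omega_1}$ selective ultrafilters.

\begin{definition}
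Let $\I$ be an ideal.
\begin{enumerate}[label=(\arabic*)]
\item $\I$ \emph{avoids} an ultrafilter $\U$ if, for every $g:\omega\to\omega$
with all fibres in $\I$, there is $X\in\U$ with $g^{-1}[X]\in\I$.
\item An \emph{$\I$-partition} is a sequence $E=(E_i)_{i\in\omega}$ of disjoint
nonempty members of $\I$, its \emph{pieces}, whose union $\bigcup E$ has
complement in $\I$. An $\I$-partition is \emph{coarser} than $E$ if each of its
pieces is a union of pieces of $E$.
\item A set $K\subseteq2^\omega$ \emph{shatters} $E$ if for every $w\in2^\omega$
there is $x\in K$ that has the constant value $w(i)$ on $E_i$ for each $i$.
\item $\Q(\I)$ is the set of compact $K\subseteq2^\omega$ that shatter some
$\I$-partition, ordered by inclusion.
\end{enumerate}
\end{definition}

A set that shatters $E$ shatters every coarser $\I$-partition. If we delete from
$E$ some pieces whose union is in $\I$, the remaining pieces form an
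$\I$-partition. Let $K[E]$ be the set of $x\in K$ that are constant on each
piece of $E$. For $s\in2^{<\omega}$, let $K[E,s]$ be the set of $x\in K[E]$ with
value $s(i)$ on $E_i$ for each $i<|s|$. If a condition $K$ shatters $E$, all
these sets are conditions.

\begin{lemma}\label{lem:basic}
Let $K\in\Q(\I)$ shatter the $\I$-partition $E$.
\begin{enumerate}[label=(\alph*)]
\item If finitely many closed sets cover $K$, then one of them meets $K$ in a
condition.
\item If $\D\subseteq\Q(\I)$ is dense, then some $K'\subseteq K$ in $\D$
shatters an $\I$-partition coarser than $E$.
\item If $\I$ avoids a free ultrafilter, then every infinite $Z\subseteq\omega$
has an infinite subset $Z'$ with $\bigcup_{i\in Z'}E_i\in\I$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Reading off the values on the pieces maps $K[E]$ continuously onto
$2^\omega$. For one of the closed sets $C$, the image of $K[E]\cap C$ has
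nonempty interior. Then $K\cap C$ shatters a tail of $E$.

(b) Take $K'\subseteq K[E]$ in $\D$, shattering some $E'$. Members of $K'$ are
constant on each $E_i$, so $E_i$ meets at most one piece of $E'$. Let $E''_j$ be
the union of those $E_i$ that meet $E'_j$. These sets are disjoint, and they
belong to $\I$ because $E''_j\subseteq E'_j\cup(\omega\setminus\bigcup E')$.
Their union contains $\bigcup E\cap\bigcup E'$. So the nonempty ones form an
$\I$-partition coarser than $E$, and $K'$ shatters it.

(c) Let $g$ have the value $|Z\cap i|$ on $E_i$ and the value $0$ outside
$\bigcup E$. Its fibres are in $\I$, so $g^{-1}[X]\in\I$ for some infinite $X$.
Put $Z'=\{i\in Z:|Z\cap i|\in X\}$.
\end{proof}

The difficulty in a fusion is that each step gives up a set in $\I$, while the
union of these sets need not be in $\I$. We therefore prepare for all choices of
the steps at which to act, and select those steps at the end.

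\begin{lemma}\label{lem:fusion}
Suppose that $\I$ avoids a free ultrafilter. Let $K\in\Q(\I)$, and let $\D_m$,
$m\in\omega$, be dense open sets. There are an $\I$-partition $E$ and a
condition $K'=K'[E]\subseteq K$ shattering $E$ such that for every $m$ there is
$n$ with $K'[E,s]\in\D_m$ for all $s\in2^n$.

If $\I$, $K$ and each $\D_m$ belong to an elementary submodel $M$ of a large
$H(\theta)$, we may also require that each of these $K'[E,s]$ be contained in a
member of $\D_m\cap M$.
\end{lemma}

\begin{proof}
We construct $\I$-partitions $E^k$ and, for $\rho\in3^k$, conditions $K_\rho$
shattering $E^k$. Start with $K_\emptyset=K$ and an $\I$-partition $E^0$ that it
shatters.

At step $k$, apply Lemma~\ref{lem:basic}(b) to the conditions $K_\rho$,
$\rho\in3^k$, one after another, each time using the partition last obtained.
This gives conditions $K_{\rho^\frown2}\subseteq K_\rho$ in
$\D_0\cap\dots\cap\D_k$ that all shatter one $\I$-partition coarser than $E^k$.
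Delete one piece from this partition, choosing the piece containing $k$ if there
is one, and call the result $E^{k+1}$. The set
$D_k=\bigcup E^k\setminus\bigcup E^{k+1}$ belongs to $\I$ and is a nonempty
union of pieces of $E^k$. Hence, for $e<2$, the compact set
\[
 K_{\rho^\frown e}=\{x\in K_\rho:x\text{ has the constant value }e
 \text{ on }D_k\}
\]
also shatters $E^{k+1}$. If $M$ is given, perform each step inside $M$.

The sets $D_k$ partition $\bigcup E^0$, so they form an $\I$-partition. By
Lemma~\ref{lem:basic}(c), there is an infinite $Z$ with
$\bigcup_{k\in Z}D_k\in\I$. Let $E$ list the sets $D_k$ with $k\notin Z$ in the
order of their indices. Put
\[
 \Sigma_k=\{\rho\in3^k:\rho^{-1}(2)=Z\cap k\},\qquad
 K^*=\bigcap_{k\in\omega}\ \bigcup_{\rho\in\Sigma_k}K_\rho,\qquad K'=K^*[E].
\]
Given $w\in2^\omega$, let $\rho\in3^\omega$ have value $2$ on $Z$ and spell $w$
outside $Z$. By compactness $\bigcap_kK_{\rho\rs k}$ is nonempty, and its points
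have the values $w(i)$ on the pieces $E_i$. Thus $K'$ shatters $E$.

Given $m$, take $k\geq m$ in $Z$ and put $n=|k\setminus Z|$. For $s\in2^n$, let
$\rho\in\Sigma_{k+1}$ spell $s$ outside $Z$. Then $K'[E,s]\subseteq K_\rho$, and
$K_\rho\in\D_m$ because $\rho(k)=2$.
\end{proof}

\begin{lemma}\label{lem:preservation}
If $\I$ avoids a free ultrafilter, then $\Q(\I)$ is proper and
$\omega^\omega$-bounding. If $\I$ avoids a selective ultrafilter $\U$, then
$\Q(\I)$ forces that $\U$ generates an ultrafilter.
\end{lemma}

\begin{proof}
In Lemma~\ref{lem:fusion}, each finite set $\{K'[E,s]:s\in2^n\}$ is predense
below $K'$, by Lemma~\ref{lem:basic}(a). Letting the $\D_m$ list the dense open
sets in a countable model $M$ gives properness. Letting $\D_m$ consist of the
conditions that decide $\dot f(m)$ gives the bounding property.

Now let $\I$ avoid the selective ultrafilter $\U$, let $\dot A$ name a subset of
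$\omega$, and let $K$ be a condition. Assume that no extension of $K$ forces
$\dot A$ to be disjoint from a member of $\U$. We find an extension that forces
$\dot A$ to contain one.

Apply Lemma~\ref{lem:fusion} with $\D_m$ the set of conditions deciding
``$m\in\dot A$'', and write $K_s=K'[E,s]$. For each $s$, the set of $m$ such that
$K_s$ does not force $m\notin\dot A$ belongs to $\U$. For every such $m$, some
$K_t$ with $t\supseteq s$ forces $m\in\dot A$. Indeed, for large $n$ the $K_t$
with $s\subseteq t\in2^n$ decide this statement and are predense below $K_s$.
Hence
\[
 B_n=\{m:(\forall s\in2^n)(\exists t\supseteq s)\ K_t\Vdash m\in\dot A\}\in\U.
\]
Choose $\ell(m)>m$ so that, whenever $n\leq m$ and $m\in B_n$, the witnesses $t$
can be taken of length $\ell(m)$.

By selectivity there is $B=\{m_0<m_1<\cdots\}\in\U$ with $m_0\in B_0$ and
$m_{j+1}\in B_{\ell(m_j)}\setminus\ell(m_j)$ for all $j$. Put $n_0=0$ and
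$n_{j+1}=\ell(m_j)$. Then $n_j\leq m_j<n_{j+1}$ and $m_j\in B_{n_j}$. So each
$s\in2^{n_j}$ has an extension $t_j(s)\in2^{n_{j+1}}$ with
$K_{t_j(s)}\Vdash m_j\in\dot A$.

Let $g$ have the value $m_j$ on $E_i$ for $n_j\leq i<n_{j+1}$, and the value
$m_0$ outside $\bigcup E$. Its fibres are in $\I$, so there is $X\subseteq B$ in
$\U$ with $g^{-1}[X]\in\I$. Let $K''$ be the compact set of all $x\in K'$ whose
sequence $w$ of values on the pieces of $E$ satisfies
\[
 w\rs n_{j+1}=t_j(w\rs n_j)\qquad\text{whenever }m_j\in X.
\]
It shatters the $\I$-partition formed by the pieces of $E$ outside $g^{-1}[X]$,
so it is a condition. If $m_j\in X$, then $K''$ is covered by the finitely many
conditions $K_{t_j(s)}$. By Lemma~\ref{lem:basic}(a),
$K''\Vdash X\subseteq\dot A$.
\end{proof}

\begin{lemma}\label{lem:splitting}
Suppose that $\I$ avoids a free ultrafilter. Let $(A_\delta)_{\delta<\omega_1}$
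be a sequence of subsets of $\omega$ such that, for every $\I$-partition, there
are uncountably many $\delta$ for which $A_\delta$ meets infinitely many pieces.
Then $\Q(\I)$ adds a set that splits $A_\delta$ for uncountably many $\delta$.
\end{lemma}

\begin{proof}
Let $\dot S$ name the set of $m$ such that some condition in the generic filter
is contained in $\{x:x(m)=1\}$. Let $K$ shatter $E$ and let $\gamma<\omega_1$.
Choose $\delta>\gamma$ such that $Z=\{i:E_i\cap A_\delta\neq\emptyset\}$ is
infinite. By Lemma~\ref{lem:basic}(c), there are disjoint infinite sets
$Z_0,Z_1\subseteq Z$ with $\bigcup_{i\in Z_0\cup Z_1}E_i\in\I$. The points of
$K$ that have the constant value $e$ on $\bigcup_{i\in Z_e}E_i$, for both $e<2$,
form a condition. It forces that $\dot S$ splits $A_\delta$.
\end{proof}

It remains to choose the ideal. The natural candidate may fail to avoid some
selective ultrafilter, but then that ultrafilter supplies a substitute.

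\begin{proposition}\label{prop:step}
Assume $\CH$, and let $(A_\delta)_{\delta<\omega_1}$ be a sequence of infinite
subsets of $\omega$. There is a proper $\omega^\omega$-bounding poset $\Q$ of
size at most $\omega_1$ such that:
\begin{enumerate}[label=(\alph*)]
\item $\Q$ adds a set that splits $A_\delta$ for uncountably many $\delta$;
\item for all but at most $\omega_1$ selective ultrafilters $\U$, the poset $\Q$
forces that $\U$ generates an ultrafilter.
\end{enumerate}
\end{proposition}

\begin{proof}
Every poset of the form $\Q(\I)$ has size at most $\cc=\omega_1$. Consider the
ideal
\[
 \I=\{X\subseteq\omega:X\cap A_\delta\text{ is finite for all but countably
 many }\delta\}.
\]

\smallskip\noindent\emph{Case 1: $\I$ avoids every selective ultrafilter.}
Let $E$ be an $\I$-partition. For all but countably many $\delta$, the set
$A_\delta$ is almost contained in $\bigcup E$ and has finite intersection with
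each piece. It therefore meets infinitely many pieces. By
Lemmas~\ref{lem:preservation} and~\ref{lem:splitting}, we can take $\Q=\Q(\I)$.

\smallskip\noindent\emph{Case 2: $\I$ does not avoid some selective ultrafilter
$\W$.}
Fix $g$ with fibres in $\I$ such that $g^{-1}[X]\notin\I$ for all $X\in\W$. The
function $g$ is finite-to-one on $A_\delta$ for all but countably many $\delta$.
Hence, for every $X\in\W$, the set $X\cap g[A_\delta]$ is infinite for
uncountably many $\delta$.

Let $\J=\mathcal P(\omega)\setminus\W$ and $\Q=\Q(\J)$. At most $\omega_1$
ultrafilters have the form $h(\W)=\{X:h^{-1}[X]\in\W\}$ with
$h:\omega\to\omega$. The ideal $\J$ avoids every other ultrafilter $\U$, since
any $X\in\U\setminus h(\W)$ satisfies $h^{-1}[X]\in\J$. By
Lemma~\ref{lem:preservation}, $\Q$ is proper and $\omega^\omega$-bounding and
satisfies (b).

Let $E$ be a $\J$-partition. As $\W$ is a P-point, some $X\in\W$ is contained in
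$\bigcup E$ and has finite intersection with each piece. So $g[A_\delta]$ meets
infinitely many pieces for uncountably many $\delta$. By
Lemma~\ref{lem:splitting}, $\Q$ adds a set $S$ that splits $g[A_\delta]$ for
uncountably many $\delta$. For these $\delta$, the set $g^{-1}[S]$ splits
$A_\delta$.
\end{proof}

We use the following facts about a countable support iteration
$(\PP_\alpha,\dot\Q_\beta:\alpha\leq\omega_2,\ \beta<\omega_2)$ of proper
posets. For (i) and (ii), see \cite{Abraham}; (iii) is due to Blass and Shelah
\cite{BS}.
\begin{enumerate}[label=(\roman*)]
\item Suppose that $\mathsf{GCH}$ holds and the iterands are forced to have size
at most $\omega_1$. Then each $\PP_\alpha$ is proper and $\omega_2$-cc, and
$\PP_\alpha$ forces $\CH$ for $\alpha<\omega_2$. In the final extension
$\cc\leq\omega_2$, and every $\omega_1$-sequence of reals belongs to an
intermediate extension.
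\item If the iterands are $\omega^\omega$-bounding, then so is each
$\PP_\alpha$.
\item Let $\U$ be a P-point and $\alpha$ a limit ordinal. If each $\PP_\beta$,
$\beta<\alpha$, forces that $\U$ generates an ultrafilter, then so does
$\PP_\alpha$.
\end{enumerate}

\begin{mainproof}{thm:model}
Over a model $V$ of $\mathsf{GCH}$, iterate the posets of
Proposition~\ref{prop:step} with countable support for $\omega_2$ steps. Write
$V_\alpha$ for the extension by $\PP_\alpha$. By (i), bookkeeping ensures that
every $\omega_1$-sequence of infinite subsets of $\omega$ in $V_{\omega_2}$ is
treated at some step. Since $\omega_1$ is preserved, $(\ast)$ holds in
$V_{\omega_2}$. So there every $C^*$-embedded subset of $\R^{\omega_1}$ is
$C$-embedded, and $\kc=\kN=\cc=\omega_2$. By (ii), $\dd=\omega_1$.

To compute $\rr$, observe first that if a selective ultrafilter of $V$ generates
an ultrafilter in $V_\beta$, then that ultrafilter is selective. It is a P-point
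because countable subsets of $V$ are covered by countable sets in $V$, and it is
a Q-point by the bounding property.

Work in $V_\beta$. By Proposition~\ref{prop:step}(b), at most $\omega_1$
selective ultrafilters of $V$ generate an ultrafilter but are not forced by
$\Q_\beta$ to continue doing so. By the $\omega_2$-cc, there is a set
$\mathcal E_\beta\in V$ of size at most $\omega_1$ that is forced to contain all
of these exceptions.

Fix $\alpha<\omega_2$. There are $\omega_2$ selective ultrafilters in $V$, so one
of them, $\U$, lies outside $\bigcup_{\beta<\alpha}\mathcal E_\beta$. By
induction on $\beta\leq\alpha$, using (iii) at limits, $\PP_\beta$ forces that
$\U$ generates an ultrafilter. Thus every subset of $\omega$ in $V_\alpha$
contains or is disjoint from an infinite set in $V$. Every real of
$V_{\omega_2}$ belongs to some such $V_\alpha$, so $[\omega]^\omega\cap V$
witnesses $\rr=\omega_1$.
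\end{mainproof}

\begin{corollary}
Assume that $\ZFC$ is consistent.
\begin{enumerate}[label=(\alph*)]
\item The existence of a closed copy of $\N$ in $\R^{\omega_1}$ that is
$C^*$-embedded but not $C$-embedded is independent of $\ZFC$ together with
$\rr=\dd=\omega_1$ and $\uu=\cc=\omega_2$.
\item $\ZFC$ does not prove that $\kc$ or $\kN$ is equal to any one of
$\rr,\dd,\uu,\ii,\cc$.
\end{enumerate}
\end{corollary}

\begin{proof}
The model of Theorem~\ref{thm:model} satisfies $\rr=\dd<\kc=\kN$, and it
satisfies $\uu=\omega_2$ by Theorem~\ref{thm:kc}. Shelah \cite{Shelah}
constructed a model of $\ii=\omega_1<\uu=\cc=\omega_2$. There
$\rr=\dd=\omega_1$, and $\kc=\kN=\omega_1$ by Theorem~\ref{thm:kN}. These two
models prove (a), and they prove (b) for $\rr,\dd,\uu$ and $\cc$. In the Miller
model, $\kc=\kN<\dd\leq\ii$ by Proposition~\ref{prop:diamond}.
\end{proof}

\begin{thebibliography}{99}

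\bibitem{Abraham} U.~Abraham, Proper forcing, in \emph{Handbook of Set Theory},
Springer, 2010, 333--394.

\bibitem{BHH} B.~Balcar, F.~Hern\'andez-Hern\'andez and M.~Hru\v s\'ak,
Combinatorics of dense subsets of the rationals, \emph{Fund. Math.} 183 (2004),
59--80.

\bibitem{Blass} A.~Blass, Combinatorial cardinal characteristics of the
continuum, in \emph{Handbook of Set Theory}, Springer, 2010, 395--489.

\bibitem{BS} A.~Blass and S.~Shelah, There may be simple $P_{\aleph_1}$- and
$P_{\aleph_2}$-points and the Rudin--Keisler ordering may be downward directed,
\emph{Ann. Pure Appl. Logic} 33 (1987), 213--243.

\bibitem{Cancino} J.~Cancino-Manr\'iquez,
$\mathrm{Con}(\mathfrak r_{\mathsf{nwd}}<\mathfrak{irr})$, arXiv:2505.01004.

\bibitem{DHMV1} A.~Dow, K.~P.~Hart, J.~van Mill and H.~Vermeer, Some realcompact
spaces, \emph{Topology Proc.} 62 (2023), 205--216.

\bibitem{DHMV2} A.~Dow, K.~P.~Hart, J.~van Mill and H.~Vermeer, Closed copies of
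$\N$ in $\R^{\omega_1}$, arXiv:2307.07223.

\bibitem{Engelking} R.~Engelking, \emph{General Topology}, revised edition,
Heldermann, 1989.

\bibitem{GJ} L.~Gillman and M.~Jerison, \emph{Rings of Continuous Functions},
Springer, 1976.

\bibitem{GS} M.~Goldstern and S.~Shelah, Ramsey ultrafilters and the reaping
number---$\mathrm{Con}(\rr<\uu)$, \emph{Ann. Pure Appl. Logic} 49 (1990),
121--142.

\bibitem{HY} Y.~Hirata and Y.~Yajima, Undecidability of the existence of
$C^*$-embedded but not $C$-embedded subsets in a product of natural numbers,
\emph{Topology Appl.} 283 (2020).

\bibitem{Karlova} O.~Karlova, On $C$-embedded subspaces of the Sorgenfrey plane,
\emph{Appl. Gen. Topol.} 16 (2015), 65--74; arXiv:1508.03187.

\bibitem{Kunen} K.~Kunen, \emph{Set Theory: An Introduction to Independence
Proofs}, North-Holland, 1980.

\bibitem{MHD} J.~T.~Moore, M.~Hru\v s\'ak and M.~D\v zamonja, Parametrized
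$\diamondsuit$ principles, \emph{Trans. Amer. Math. Soc.} 356 (2004),
2281--2306.

\bibitem{Ohta} H.~Ohta, Extension properties and the Niemytzki plane,
\emph{Appl. Gen. Topol.} 1 (2000), 45--60.

\bibitem{OY} H.~Ohta and K.~Yamazaki, Extension problems of real-valued
continuous functions, in \emph{Open Problems in Topology II}, Elsevier, 2007.

\bibitem{PolPol} E.~Pol and R.~Pol, Note on countable closed discrete sets in
products of natural numbers, \emph{Topology Appl.} 175 (2014), 65--71.

\bibitem{Shelah} S.~Shelah, $\mathrm{Con}(\uu>\ii)$, \emph{Arch. Math. Logic} 31
(1992), 433--443.

\end{thebibliography}

\end{document}
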